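\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\ed}{{\mathsf e}}
\newcommand{\Ed}{{\mathsf E}}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{thm}[pro]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[pro]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\begin{document}
\title{A STRONGLY SOLID FACTOR\\ WHICH IS NOT STABLY STRONGLY SOLID}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
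We construct a nonamenable strongly solid type $II_1$ factor $\cl M$ such that
$\cl M\ovt B(\ell^2)$ has a regular diffuse abelian subalgebra with
expectation. Thus strong solidity does not imply stable strong solidity, which
settles a problem left open by Boutonnet, Houdayer and Vaes. We deduce that a
free product of two strongly solid factors need not be strongly solid.
\end{abstract}

\section{Introduction}\label{sec1}

A diffuse von Neumann algebra is strongly solid if, for each diffuse amenable
subalgebra with expectation, the normalizing unitaries generate an amenable
algebra. Ozawa and Popa, \cite{OP}, introduced this property and proved it for
the free group factors. For a nonamenable factor it implies solidity,
\cite{Oz1}, primeness, and the absence of Cartan subalgebras. It holds for the
factors of hyperbolic groups, \cite{CS}, and it is preserved by tracial free
products, \cite[Theorem 1.8]{Io}, and by finite amplifications,
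\cite[Proposition 5.2]{Ho}.

Infinite amplifications enter as soon as one studies type $III$ factors through
their cores. Boutonnet, Houdayer and Vaes, \cite[Section 3]{BHV}, observed that
there is no evident reason for strong solidity to pass from $\cl M$ to
$\cl M\ovt B(\ell^2)$. They introduced stable strong solidity, in which
normalizing unitaries are replaced by all elements $x$ with
$x\cl Ax^*\subseteq\cl A$ and $x^*\cl Ax\subseteq\cl A$, and they left open
whether the two properties differ. The stable property has been verified for
the free group factors and the free Araki--Woods factors, \cite{BHV}, and
recently for all $q$--Araki--Woods factors, \cite{Is2}. It is also the form in
which the free product theorem is known for arbitrary states, \cite{Is1}. To our
knowledge, no example separating the two properties has been found.

In this paper we give such an example (Theorem \ref{thm5.1}). Our factor $\cl M$
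is strongly solid, although $\cl M\ovt B(\ell^2)$ is a nonamenable crossed
product of an amenable algebra by $\bb F_2$. It follows that a nonamenable
strongly solid factor can have a diffuse quasi--regular abelian subalgebra
(Corollary \ref{cor5.2}), and that the free product theorem for strong solidity
is false for non--tracial states (Corollary \ref{cor5.3}).

As was pointed out in \cite{BHV}, normalizing unitaries preserve the trace on
the centre of $\cl A$, while stable normalizers can induce a type $III$
equivalence relation there. We therefore start from a nonsingular action of
$\bb F_2$ on a space $X$, and cancel its Radon--Nikodym cocycle by trace scaling
automorphisms of the hyperfinite $II_\infty$ factor $\cl N$. The difficulty is
that the usual trace scaling flow preserves a Cartan subalgebra of $\cl N$, which
then produces a Cartan subalgebra of the crossed product. We must exclude all
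invariant fields of diffuse abelian subalgebras, even those which are only
invariant up to inner automorphisms and along a nonamenable subrelation. We do
this by composing specially constructed trace scaling automorphisms with
independent random elements of a compact group.

The second section reduces strong solidity to two statements about abelian
subalgebras. The third constructs the automorphisms and the factor. The fourth
proves a vanishing theorem for asymptotically invariant vectors (Theorem
\ref{thm4.5}), and in the last section we apply it three times to obtain the
main result.

Several earlier ideas are essential here. The reduction rests on Popa's
intertwining theorem, \cite{Po2}, and on the dichotomy of Popa and Vaes,
\cite{PV}. The vectors used to exclude abelian subalgebras come from the weak
compactness method of \cite{OP}, which was adapted to stable normalizers in
\cite{BHV}. Our action on $X$ is a nonsingular Bernoulli action of the kind
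studied in \cite{AIM,Be,VW}. Solidity theorems for Bernoulli actions on abelian
algebras were proved in \cite{CI,HIK,Oz2,VV}, the last of which also controls the
centralizers of states. These are the closest precedents for the fourth section.

\section{Preliminaries}\label{sec2}

Here we fix notation and carry out the reduction to abelian subalgebras. We use
``amenable'' and ``injective'' interchangeably. A subalgebra is \emph{with
expectation} if it is the range of a faithful normal conditional expectation.
Trace preserving expectations are written $\bb E_{\cl A}$. A von Neumann
subalgebra $\cl A$ of a corner $q\cl Mq$ is understood to contain $q$, and
$N(\cl A)$ is the group of unitaries in $q\cl Mq$ which normalize it.

\begin{defn}[\cite{BHV,OP}]\label{defn2.1}
A diffuse von Neumann algebra $\cl M$ is \emph{strongly solid} if $N(\cl A)''$
is amenable for every diffuse amenable $\cl A\subseteq\cl M$ with expectation.
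It is \emph{stably strongly solid} if, for all such $\cl A$, the set
$\{x\in\cl M\colon x\cl Ax^*\subseteq\cl A,\ x^*\cl Ax\subseteq\cl A\}$
generates an amenable von Neumann algebra.$\hfill\square$
\end{defn}

Throughout, $\Gamma$ is the free group $\bb F_2$, with identity 1 and word
length $|\cdot|$. Let $\cl Q$ be an amenable von Neumann algebra with centre
$\cl Z$ and a faithful normal semifinite trace $\Tr$. Let $\sigma$ be a trace
preserving action of $\Gamma$ on $\cl Q$ which is free on $\cl Z$, and let
$p\in\cl Q$ be a projection of trace 1 and central support 1. We put
\begin{equation}\label{eq2.1}
\cl M_\infty=\cl Q\rtimes_\sigma\Gamma,\qquad \cl M=p\cl M_\infty p.
\end{equation}
Freeness gives $\cl Z'\cap\cl M_\infty=\cl Q$. The canonical unitaries are
denoted by $u_g$. Elements of $\cl Qu_g$ are called \emph{homogeneous of degree}
$g$, and $y_g=\bb E_{\cl Q}(yu_g^*)u_g$ is the component of $y$ of degree $g$.

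For $\cl A\subseteq q\cl Mq$, we write $\cl A\prec p\cl Qp$ if there are
projections $e\in\cl A$ and $f\in p\cl Qp$, a unital normal $*$--homomorphism
$\phi\colon e\cl Ae\to f\cl Qf$, and a non--zero partial isometry
$v\in e\cl Mf$ such that
\begin{equation}\label{eq2.2}
av=v\phi(a),\qquad a\in e\cl Ae.
\end{equation}
In this case $\cl A$ has an amenable direct summand. If
$\cl A\not\prec p\cl Qp$, then Popa's theorem, \cite[Section 2]{Po2}, gives a
net of unitaries $a_i\in\cl A$ with $\|\bb E_{\cl Q}(xa_iy)\|_2\to0$ for all
$x,y\in\cl M$. Since $\sigma_g(p)$ is a sum of projections which are
subequivalent to $p$ in $\cl Q$, this implies that
\begin{equation}\label{eq2.3}
\lim_i\|(a_i)_g\|_2=0,\qquad g\in\Gamma.
\end{equation}

We will use the following case of \cite[Theorem 1.4]{PV}. If $\cl A$ is an
amenable subalgebra of a corner of $\cl M\ovt L(\Gamma)$, then either
$\cl A\prec\cl M\otimes1$, or there is a conditional expectation from the
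corresponding corner of $\cl M\ovt B(\ell^2(\Gamma))$ onto $N(\cl A)''$. The
passage from this to semifinite crossed products is standard (compare
\cite{HV}).

\begin{lem}\label{lem2.2}
If $\cl A\subseteq q\cl Mq$ is amenable and $\cl A\not\prec p\cl Qp$, then
$N(\cl A)''$ is amenable.
\end{lem}

\begin{proof}
Let $\Delta\colon\cl M_\infty\to\cl M_\infty\ovt L(\Gamma)$ be the embedding
$\Delta(au_g)=au_g\otimes\lambda_g$. It maps $\cl M$ into
$\cl M\ovt L(\Gamma)$, and (\ref{eq2.3}) shows that
$\Delta(\cl A)\not\prec\cl M\otimes1$. Thus $\Delta(N(\cl A)'')$ is the range of
a conditional expectation on
$\Delta(q)(\cl M_\infty\ovt B(\ell^2(\Gamma)))\Delta(q)$. The algebra $\cl D$
generated by $\Delta(\cl M_\infty)$ and $1\otimes\ell^\infty(\Gamma)$ is
isomorphic to $\cl Q\ovt B(\ell^2(\Gamma))$, and so is amenable. Restricting the
expectation to $\Delta(q)\cl D\Delta(q)$ proves the lemma.
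\end{proof}

For a projection $q\in p\cl Qp$ and an abelian subalgebra
$\cl B\subseteq q\cl Qq$, let $\cl V(\cl B)$ be the set of homogeneous partial
isometries $v\in q\cl Mq$ satisfying
\begin{equation}\label{eq2.4}
v^*v\in\cl B,\qquad vv^*\in\cl B,\qquad v\cl Bv^*=\cl Bvv^*.
\end{equation}
This set is closed under products and adjoints.

\begin{pro}\label{pro2.3}
Suppose that $\cl M$ is diffuse and not strongly solid. Then there are a
non--zero projection $q\in p\cl Qp$ and an abelian von Neumann subalgebra
$\cl B\subseteq q\cl Qq$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\cl B$ is diffuse and $\cl B'\cap q\cl Mq$ has no amenable direct
summand;
\item[(ii)] $\cl Zq\subseteq\cl B$ and $\cl V(\cl B)''$ has no amenable direct
summand.
\end{itemize}
\end{pro}

\begin{proof}
Choose a diffuse amenable $\cl A\subseteq\cl M$ with $N(\cl A)''$ nonamenable.

Suppose first that $\cl A'\cap\cl M$ is nonamenable. Passing to a subalgebra and
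cutting by a projection $z$, we may assume that $\cl A\subseteq z\cl Mz$ is
diffuse and abelian, and that $\cl A'\cap z\cl Mz$ has no amenable summand.
Lemma \ref{lem2.2} gives $e,f,\phi,v$ as in (\ref{eq2.2}). The algebra
$\cl D=\phi(\cl Ae)'\cap f\cl Mf$ contains $v^*(\cl A'\cap z\cl Mz)v$, and so is
nonamenable. Its centre commutes with $\cl Zf\subseteq\cl D$ and hence lies in
$\cl Q$. Take a non--zero central projection $q\in\cl D$ such that $\cl Dq$ has
no amenable summand. Then $\cl B=\phi(\cl Ae)q$ satisfies (i).

Now suppose that $\cl A'\cap\cl M$ is amenable. We replace $\cl A$ by the
amenable algebra $\cl A\vee(\cl A'\cap\cl M)$, which can only enlarge the
normalizer, and cut by a central projection $z$ of $N(\cl A)''$. Thus we may
assume that $\cl A\subseteq z\cl Mz$, that $\cl A'\cap z\cl Mz$ is the centre of
$\cl A$, and that $\cl P=N(\cl A)''$ has no amenable summand. Again take
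$e,f,\phi,v$ as in (\ref{eq2.2}). Then $vv^*$ is central in $e\cl Ae$, and
$v^*v$ lies in $\cl D=\phi(e\cl Ae)'\cap f\cl Mf$. A masa of $\cl D$ containing
$\cl Zf$ is contained in $\cl Q$, and $v^*v$ is equivalent in $\cl D$ to a
projection in this masa, \cite[Corollary F.8]{BO}. Changing $v$ and shrinking
$e$, we may therefore assume that
\begin{equation}\label{eq2.5}
vv^*=e,\qquad q=v^*v\in\cl Q,\qquad \cl A_0=v^*\cl Av\subseteq q\cl Qq.
\end{equation}
These properties persist when $v$ is cut by a smaller projection of $\cl A$. So
we may also assume that the centre valued trace of $e$ in $\cl A$ is a scalar
multiple of a central projection $z_0$. Let $\cl B$ be the centre of $\cl A_0$.
It equals $\cl A_0'\cap q\cl Mq$, and so contains $\cl Zq$.

If $u\in N(\cl A)$, then $ueu^*z_0$ and $euz_0u^*$ have the same centre valued
trace, so some unitary $a\in\cl A$ conjugates the first to the second. Then
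\begin{equation}\label{eq2.6}
eaue=z_0aue=eauz_0,\qquad eue=(ea^*e)(eaue).
\end{equation}
It follows that $v^*\cl Pv$ is generated by $\cl A_0$ and by partial isometries
$y$ with $y^*y,yy^*\in\cl B$ and $y\cl A_0y^*=\cl A_0yy^*$. For such a $y$ and
$b\in\cl A_0$ we have $yb=(yby^*)y$, and taking components gives
$y_gb=(yby^*)y_g$. Thus $c=y^*y_g$ commutes with $\cl A_0$ and lies in $\cl B$.
Since $yy^*\in\cl Q$ we have $y_g=yc$, and taking components once more gives
$c=c^2$. Hence $c$ is a projection and $y_g\in\cl V(\cl B)$. The unitaries of
$\cl A_0$ also lie in $\cl V(\cl B)$, so $\cl V(\cl B)''$ contains $v^*\cl Pv$
unitally. This proves (ii).
\end{proof}

We record one more known fact. The action of $\Gamma$ on its Stone--\v Cech
compactification is topologically amenable, \cite[Chapter 5]{BO}. Consequently,
by \cite{AD1,AD2}, we have the following.
\begin{itemize}
\item[(E)] If $\Gamma$ acts on an amenable von Neumann algebra $\cl D$, and there
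is an equivariant unital $*$--homomorphism from $\ell^\infty(\Gamma)$ into the
centre of $\cl D$, then $\cl D\rtimes\Gamma$ is amenable.
\end{itemize}

\section{Trace scaling automorphisms}\label{sec3}

This section contains the construction. We need a compact group of automorphisms
of the hyperfinite $II_\infty$ factor which moves all abelian subalgebras, and
automorphisms which scale the trace by a continuum of values. Both must almost
preserve the same sequence of functionals.

Let $J$ be the disjoint union of finite blocks $J_n$, $n\ge1$, whose elements we
call sites. The block $J_n$ is arranged in rows, labelled by 0 and by the
integers $i\in[2^n,3\cdot2^n]$, and each row consists of $n$ sites, numbered
$1,\dots,n$. A site $j\in J_n$ has dimension $d_j=i$ if it lies in row $i\neq0$,
and dimension $d_j=2^{n+1}$ if it lies in row 0. Note that $d_j\ge2$ and
$d_j\to\infty$. For $S\subseteq J$, define
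\begin{equation}\label{eq3.1}
\cl R_S=\overline{\bigotimes_{j\in S}}\,(\bb M_{d_j},\tau),\qquad
\cl N_S=B(\ell^2)\ovt\cl R_S,\qquad \cl N=\cl N_J,
\end{equation}
where $\tau$ always denotes a normalized trace. We give $\cl N$ its usual trace
$\Tr$, and define $\md(\alpha)$ by $\Tr\circ\alpha=\md(\alpha)\Tr$ for any
isomorphism $\alpha$ between corners of $\cl N$. Let $\bb E_S$ be the
expectation onto $\cl N_S$, and let $p_l\in B(\ell^2)\subseteq\cl N$ be the
projection onto the first $l$ basis vectors. The compact group
$K=\prod_{j\in J}U(d_j)$ acts on $\cl N$ by conjugation at each site, and
trivially on $B(\ell^2)$.

An \emph{$n$--cut} is the union of $J_1\cup\dots\cup J_{n-1}$ with an initial
segment, of length between 0 and $n$, of each row of $J_n$. Let $\Phi_n$ be the
average of $\bb E_S$ over all $n$--cuts $S$. These maps are unital and trace
preserving, and they converge strongly to the identity on $L^2(\cl N)$.

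Let $S$ be finite, and let $e_S$ be the Jones projection for
$\cl N_S\subseteq\cl N$. Since $\cl N_S$ is a type $I$ factor, the left and right
actions of $\cl N$ on
$L^2(\langle\cl N,e_S\rangle)=L^2(\cl N)\otimes_{\cl N_S}L^2(\cl N)$ extend to a
normal representation of $\cl N\ovt\cl N^\op$. For a projection $e$ of finite
trace, the vector $ee_Se$ thus defines a normal positive functional on
$e\cl Ne\ovt(e\cl Ne)^\op$, of norm at most $\Tr(e)$, given by
\begin{equation}\label{eq3.2}
\rho_S(a\otimes b^\op)=\Tr(\bb E_S(a)b),\qquad a,b\in e\cl Ne.
\end{equation}
We let $\rho_n$ be the average of $\rho_S$ over all $n$--cuts, and we write
$\beta^{(2)}=\beta\otimes\beta^\op$.

\begin{defn}\label{defn3.1}
An isomorphism $\beta\colon e\cl Ne\to e'\cl Ne'$ between finite corners is
\emph{admissible} if
\begin{equation}\label{eq3.3}
\lim_{n\to\infty}\|\rho_n\circ\beta^{(2)}-\md(\beta)\rho_n\|=0,
\end{equation}
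the norm being taken on $e\cl Ne\ovt(e\cl Ne)^\op$. An isomorphism between
arbitrary corners is admissible if its restrictions to all finite corners are
admissible.$\hfill\square$
\end{defn}

Compositions and inverses of admissible isomorphisms are clearly admissible.

\begin{lem}\label{lem3.2}
The elements of $K$ are admissible, as is $\Ad w$ for every partial isometry
$w\in\cl N$.
\end{lem}

\begin{proof}
The elements of $K$ commute with each $\bb E_S$. For the second statement, we
may assume that $e=w^*w$ and $e'=ww^*$ have finite trace. The functionals
$\rho_S\circ(\Ad w)^{(2)}$ and $\rho_S$ are given by the vectors $w^*e_Sw$ and
$ee_Se$, and
\begin{equation}\label{eq3.4}
\|w^*e_Sw-ee_Se\|_2^2=\|\bb E_S(e')\|_2^2+\|\bb E_S(e)\|_2^2-2\|\bb E_S(w)\|_2^2.
\end{equation}
This tends to 0 as $S$ increases to $J$.
\end{proof}

\begin{lem}\label{lem3.3}
Let $I=[1/2,3/2]$. There is a Borel family $(\theta_r)_{r\in I}$ of admissible
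automorphisms of $\cl N$ such that $\md(\theta_r)=r$ for almost all $r$.
\end{lem}

\begin{proof}
Fix $r\in I$, and put $b_n=2^{n+1}$, $a_n=\lfloor rb_n\rfloor$ and
$r_n=a_n/b_n$. Then $J_n$ has a row labelled $a_n$, and $r_n$ increases to $r$.
We divide the tensor factors of $\cl N$ into groups in two ways, as sources and
as targets. Each source is matched with a target by an isometry of the
underlying Hilbert spaces, as follows.
\begin{itemize}
\item[(a)] In row $a_n$ of $J_n$, site $t$ is matched with site $t+1$ for $t<n$.
In row 0, site $t$ is matched with site $t-1$ for $t>1$. Each site in another row
is matched with itself. These isometries are identity maps.
\item[(b)] The last site of row $a_n$ in $J_n$ and the first site of row 0 in
$J_{n+1}$ form a source. Its target consists of the last site of row 0 in $J_n$
and the first site of row $a_{n+1}$ in $J_{n+1}$. We use any isometry from
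$\bb C^{a_nb_{n+1}}$ into $\bb C^{b_na_{n+1}}$. Its range projection $f_n$ has
$\tau(f_n)=r_n/r_{n+1}$.
\item[(c)] The space $\ell^2$ and the site in row 0 of $J_1$ are matched, by a
unitary, with $\ell^2$ and the site in row $a_1$ of $J_1$.
\end{itemize}
Every site occurs once in a source and once in a target. The projection
$f=\prod_nf_n\in\cl R_J$ has trace $r_1/r>0$, so conjugation by these isometries
defines an isomorphism $\vartheta_r\colon\cl N\to f\cl Nf$. The part (c) scales
the trace by $1/r_1$, and so $\md(\vartheta_r)=1/r$.

Call an $n$--cut $S$ good if, in $J_n$, it contains the first site of row 0 and
omits the last site of row $a_n$. Let $S'$ be obtained from $S$ by lengthening
the segment in row $a_n$, and shortening the segment in row 0, by one site each.
Then $\vartheta_r=\vartheta'\otimes\vartheta''$, where $\vartheta'$ is an
isomorphism of $\cl N_S$ onto $\cl N_{S'}$, and
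$\vartheta''\colon\cl R_{J\setminus S}\to\cl R_{J\setminus S'}$ multiplies
$\tau$ by $r_n/r$. Hence
$\bb E_{S'}(\vartheta_r(a))=(r_n/r)\,\vartheta'(\bb E_S(a))\otimes1$, and
\begin{equation}\label{eq3.5}
\rho_{S'}(\vartheta_r(a)\otimes\vartheta_r(b)^\op)
=\frac{r_n}{r}\Tr(\vartheta_r(\bb E_S(a)b))
=\frac{r_n}{r}\md(\vartheta_r)\,\rho_S(a\otimes b^\op).
\end{equation}
The map $S\mapsto S'$ is injective and the proportion of good cuts is
$(n/(n+1))^2$. Averaging (\ref{eq3.5}) shows that $\vartheta_r$ is admissible.

If the isometries in (b) and (c) are chosen to depend only on the dimensions
involved, then $r\mapsto\vartheta_r$ is Borel. The projection
$r\mapsto\vartheta_r(1)$ in $L^\infty(I)\ovt\cl N$ is properly infinite with
central support 1, so it is the range projection of an isometry $r\mapsto w_r$.
We take $\theta_r=(\Ad w_r^*\circ\vartheta_r)^{-1}$, and
$\theta_r=\mathrm{id}$ on the exceptional null set.
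\end{proof}

For $\nu\in\{1,2\}$, put $H_\nu=L^2(\cl N)^{\otimes\nu}$, and identify $H_2$ with
$L^2(\cl N\ovt\cl N^\op)$. The formula
$\pi(\alpha)=\md(\alpha)^{-\nu/2}\alpha^{\otimes\nu}$ defines a unitary
representation of $\Aut(\cl N)$ on $H_\nu$. We write
$\pi(f)=\int_Kf(k)\pi(k)\,dk$ for $f\in C(K)$. An \emph{elementary operator} on
$H_\nu$ is a tensor product of $\nu$ maps of the form $y\mapsto ayb$, with
$a,b\in\cl N$. One example is the projection $O_l$ onto
$L^2(p_l\cl Np_l)^{\otimes\nu}$, which commutes with $\pi(K)$.

\begin{lem}\label{lem3.4}
Let $f\in C(K)$ and $l\ge1$.
\begin{itemize}
\item[(i)] The operator $\pi(f)O_l$ is compact on $H_1$.
\item[(ii)] If $\cl B$ is an abelian subalgebra of a finite corner $e\cl Ne$, and
$A$ is an elementary operator on $H_2$, then the restriction of $\pi(f)O_lA$ to
$L^2(\cl B)\otimes L^2(\cl B)$ is compact.
\end{itemize}
\end{lem}

\begin{proof}
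For finite $S\subseteq J$, let $V_S$ be the tensor product of the spaces of trace
zero matrices at the sites of $S$. These are pairwise inequivalent irreducible
representations of $K$, and
\begin{equation}\label{eq3.6}
L^2(p_l\cl Np_l)=\bigoplus_SL^2(\bb M_l)\otimes V_S.
\end{equation}
The multiplicities are finite, which proves (i).

For (ii), consider first a map
$\iota\colon L^2(\cl B)\to L^2(p_l\cl Np_l)$ of the form $\iota(y)=a^*yb^*$,
where $a\in e\cl Np_l$ and $b\in p_l\cl Ne$ are contractions. We claim that
\begin{equation}\label{eq3.7}
Y_\iota=\int_K\pi(k)\iota\iota^*\pi(k)^*\,dk
\end{equation}
is compact. We have $\iota^*(y)=\bb E_{\cl B}(ayb)$. Let $(e_{st})$ be matrix
units for $\bb M_l\otimes\cl R_S$ and put $d_S=\prod_{j\in S}d_j$, so that the
vectors $d_S^{1/2}e_{st}$ are an orthonormal basis for this algebra. Since
$\cl B$ is abelian, the Cauchy--Schwarz inequality gives
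\begin{equation}\label{eq3.8}
\sum_{s,t}|\bb E_{\cl B}(ae_{st}b)|^2\le
\sum_{s,t}\bb E_{\cl B}(ae_{ss}a^*)\,\bb E_{\cl B}(b^*e_{tt}b)\le e.
\end{equation}
Thus the compression of $\iota\iota^*$ to $L^2(\bb M_l)\otimes V_S$ has trace at
most $d_S\Tr(e)$. By Schur's lemma, $Y_\iota=\bigoplus_SY_S\otimes1$, where
\begin{equation}\label{eq3.9}
\|Y_S\|\le\frac{d_S\Tr(e)}{\dim V_S}=\Tr(e)\prod_{j\in S}\frac{d_j}{d_j^2-1}.
\end{equation}
Each factor is at most $2/3$ and $d_j\to\infty$, so only finitely many of these
norms exceed a given positive number. This proves the claim.

Up to a scalar, the operator in (ii) is $T=\pi(f)(\iota_1\otimes\iota_2)$ for two
such maps. Since
\begin{equation}\label{eq3.10}
TT^*\le\|f\|_\infty^2\int_K\pi(k)(\iota_1\iota_1^*\otimes\iota_2\iota_2^*)
\pi(k)^*\,dk,
\end{equation}
$TT^*$ is dominated by multiples of both $Y_{\iota_1}\otimes1$ and
$1\otimes Y_{\iota_2}$. Hence $T$ is a norm limit of operators
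$(P_1\otimes P_2)T$, where $P_1$ and $P_2$ are finite rank projections.
\end{proof}

We can now define the factor. Let $\Ed$ be the set of edges of the Cayley tree of
$\Gamma$, each oriented from $h$ to $hs$, where $s$ is one of the two generators.
We write $[1,g]$ for the set of edges on the geodesic from 1 to $g$. On
$L=I\times K$ we have two probability measures, $\lambda_+=dr\,dk$ and
$\lambda_-=r\,dr\,dk$. Put $\mu_\ed=\lambda_+$ if $\ed$ points away from 1 and
$\mu_\ed=\lambda_-$ otherwise, and let
\begin{equation}\label{eq3.11}
(X,\mu)=\prod_{\ed\in\Ed}(L,\mu_\ed),\qquad (gx)_\ed=x_{g^{-1}\ed}.
\end{equation}
Define $\gamma(r,k)=k\theta_r\in\Aut(\cl N)$. If $\ed_1,\dots,\ed_{|g|}$ are the
edges of $[1,g]$ in order, let
\begin{equation}\label{eq3.12}
c_g(x)=\gamma(x_{\ed_1})^{\pm1}\cdots\gamma(x_{\ed_{|g|}})^{\pm1},
\end{equation}
where the sign is positive for those edges which point away from 1. Each
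$c_g(x)$ is admissible, and $c_{gh}(x)=c_g(x)c_h(g^{-1}x)$. The measure $g_*\mu$
is obtained from $\mu$ by exchanging $\lambda_+$ and $\lambda_-$ on $[1,g]$, and
so
\begin{equation}\label{eq3.13}
m_g(x):=\frac{dg_*\mu}{d\mu}(x)=\md(c_g(x)).
\end{equation}
It follows that
\begin{equation}\label{eq3.14}
\sigma_g(a)(x)=c_g(x)(a(g^{-1}x))
\end{equation}
is a trace preserving action on $\cl Q=L^\infty(X,\mu)\ovt\cl N$. It is free on
$\cl Z=L^\infty(X)$, since $\lambda_\pm$ have no atoms. From now on,
$\cl M_\infty$ and $\cl M$ are the algebras (\ref{eq2.1}) for this action, with
$p=1\otimes p_1$.

\begin{pro}\label{pro3.5}
The algebra $\cl M$ is a nonamenable type $II_1$ factor, and
$\cl M_\infty\cong\cl M\ovt B(\ell^2)$.
\end{pro}

\begin{proof}
Consider the action defined as in (\ref{eq3.11}), but with both orientations of
every edge as indices. By \cite[Proposition 4.4]{Be}, it is ergodic and
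nonamenable in Zimmer's sense provided that
$\int\sqrt{d\lambda_+d\lambda_-}>3^{-1/2}$. Here this integral is
$\int_I\sqrt r\,dr\ge2^{-1/2}$. Both properties pass to quotients, \cite{Zi}, and
so they hold for (\ref{eq3.11}). Since $\cl Q'\cap\cl M_\infty=\cl Z$, ergodicity
shows that $\cl M_\infty$ is a factor. If it were amenable, a conditional
expectation from $\cl Q\ovt B(\ell^2(\Gamma))$ onto $\cl M_\infty$ would restrict
to an equivariant expectation from $\cl Z\ovt\ell^\infty(\Gamma)$ onto
$\cl Q'\cap\cl M_\infty=\cl Z$, contradicting the nonamenability of the action.
Finally, $p$ is a minimal projection in the unital subfactor $B(\ell^2)$ of
$\cl M_\infty$.
\end{proof}

\section{Asymptotically invariant vectors}\label{sec4}

We next show that certain sequences of functions from $X$ to $H_\nu$ cannot be
asymptotically invariant under a nonamenable family of partial isometries.
Invariance forces such functions to depend essentially on finitely many
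coordinates, and this is incompatible with the randomness of the remaining ones.

Fix $\nu\in\{1,2\}$, a sequence $(s_n)$ of real numbers, and a free ultrafilter
$\omega$ on $\bb N$. Let $\cl H=L^2(X,\mu;H_\nu)$, and let $\cl H^\omega$ be its
Hilbert space ultrapower. Left and right multiplication in each tensor factor
give $2\nu$ commuting actions $\kappa_1,\dots,\kappa_{2\nu}$ of $\cl Q$ on
$\cl H$, and hence on $\cl H^\omega$. Each is a representation or an
anti--representation, and we let $\kappa_1$ and $\kappa_2$ be left and right
multiplication in the first factor. Put
$\pi_n(\alpha)=\md(\alpha)^{is_n}\pi(\alpha)$ and
\begin{equation}\label{eq4.1}
(U_{g,n}\xi)(x)=m_g(x)^{1/2}\pi_n(c_g(x))\xi(g^{-1}x),\qquad\xi\in\cl H.
\end{equation}
Then $U_g=(U_{g,n})_n$ is a unitary representation of $\Gamma$ on $\cl H^\omega$,
and $U_g\kappa_i(a)U_g^*=\kappa_i(\sigma_g(a))$. For a homogeneous partial
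isometry $v=wu_g$, define a contraction on $\cl H^\omega$ by
\begin{equation}\label{eq4.2}
T_v=(\Ad w)^{\otimes\nu}U_g,
\end{equation}
where $\Ad w$ acts on the fibre $L^2(\cl N)$ over $x$ by
$y\mapsto w(x)yw(x)^*$.

We call $\xi\in\cl H^\omega$ \emph{tame} if each functional
$a\mapsto\langle\kappa_i(a)\xi,\xi\rangle$ is normal on $\cl Q$. A positive
functional dominated by a normal one is normal. Hence the tame vectors form a
closed subspace $\cl T$ which is invariant under all $\kappa_i(a)$ and $U_g$, and
each $\kappa_i$ is normal on $\cl T$.

\begin{defn}\label{defn4.1}
Let $q\in p\cl Qp$ be a non--zero projection, let $\cl C$ be a von Neumann
subalgebra of $q\cl Qq$, and let $\cl V$ be a self--adjoint set of homogeneous
partial isometries in $q\cl Mq$, generating a von Neumann algebra $\cl P$. We
call $(\cl C,\cl V)$ a \emph{nonamenable system} if
\begin{itemize}
\item[(a)] $\cl V$ contains the projections of $\cl C$, and $v^*v\in\cl C$ for
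all $v\in\cl V$;
\item[(b)] for each projection $e\in\cl C$, the span of $\cl V\cap e\cl Me$ is
$\|\cdot\|_2$--dense in $e\cl Pe$;
\item[(c)] $\cl P$ has no amenable direct summand.
\end{itemize}
A vector $\xi\in\cl T$ is \emph{invariant} for this system if
\begin{equation}\label{eq4.3}
\kappa_1(q)\xi=\xi,\qquad T_v\xi=\kappa_1(vv^*)\xi,\quad v\in\cl V.
\end{equation}
\end{defn}

Let $R_\ed$ be the projection on $\cl H$ which integrates out the coordinate
$x_\ed$. If $\ed\notin[1,g]$, then $c_g$ and $m_g$ do not depend on $x_\ed$, and
$\mu_\ed=\mu_{g^{-1}\ed}$. Thus
\begin{equation}\label{eq4.4}
U_{g,n}R_{g^{-1}\ed}U_{g,n}^*=R_\ed,\qquad\ed\notin[1,g].
\end{equation}
For finite $F\subseteq\Ed$, let $\Pi_F=\prod_{\ed\notin F}R_\ed$ be the
projection of $\cl H$ onto the functions of the coordinates in $F$. We put
$\cl Q_F=L^\infty(L^F)\ovt\cl N\subseteq\cl Q$. Each $\Pi_F$ acts on
$\cl H^\omega$, and we let $\Pi$ be their supremum in $B(\cl H^\omega)$.

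\begin{lem}\label{lem4.2}
The projections $\Pi_F$ and $\Pi$ leave $\cl T$ invariant. On $\cl T$, the
projection $\Pi$ commutes with all $\kappa_i(a)$ and $U_g$.
\end{lem}

\begin{proof}
For $a\ge0$, the positive operator $\kappa_i(\bb E_{\cl Q_F}(a))$ commutes with
$\Pi_F$, so
\begin{equation}\label{eq4.5}
\Pi_F\kappa_i(a)\Pi_F=\kappa_i(\bb E_{\cl Q_F}(a))\Pi_F\le
\kappa_i(\bb E_{\cl Q_F}(a)).
\end{equation}
This proves the first statement. Clearly $\Pi$ commutes with every
$\kappa_i(\cl Q_F)$, and so, by normality, with $\kappa_i(\cl Q)$ on $\cl T$. By
(\ref{eq4.4}), $U_g\Pi_FU_g^*=\Pi_{gF}$ whenever $gF\supseteq[1,g]$, and so $\Pi$
commutes with $U_g$.
\end{proof}

The probability measures in the next proof are adapted from Ozawa's treatment of
wreath products, \cite{Oz2}, \cite[Section 15.3]{BO}. That method was extended to
nonsingular Bernoulli actions in \cite{HIK}.

\begin{lem}\label{lem4.3}
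If $\xi\in\cl T$ is invariant for a nonamenable system, then $\Pi\xi=\xi$.
\end{lem}

\begin{proof}
Suppose that $\eta=(1-\Pi)\xi\neq0$. By Lemma \ref{lem4.2}, $\eta$ satisfies
(\ref{eq4.3}), and the space $\cl K=(1-\Pi)\cl T$ reduces all $\kappa_i(a)$ and
$U_g$. We first construct an equivariant map from $\ell^\infty(\Gamma)$ to
$B(\cl K)$.

Let $o(\ed)\in\Gamma$ be the initial vertex of $\ed$. For a finite non--empty set
$G\subseteq\Ed$, put
\begin{equation}\label{eq4.6}
W(G)=\sum_{\ed\in G}(1+|o(\ed)|),\qquad
\chi_G=W(G)^{-1}\sum_{\ed\in G}(1+|o(\ed)|)\delta_{o(\ed)},
\end{equation}
and let $\chi_\emptyset=\delta_1$. We write $G\to\infty$ when $G$ leaves every
finite collection of finite sets. Only finitely many edges have weight below a
given bound, so $W(G)\to\infty$ and $|G|/W(G)\to0$ as $G\to\infty$. Translation
by $g$ changes each weight by at most $|g|$. Hence, for fixed $g$ and finite $F$,
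\begin{equation}\label{eq4.7}
\|\chi_{G\setminus F}-\chi_G\|_1\to0,\qquad
\|\chi_{gG}-g\chi_G\|_1\to0\qquad(G\to\infty).
\end{equation}
The projections $D_G=\prod_{\ed\in G}(1-R_\ed)\prod_{\ed\notin G}R_\ed$ sum to 1
on $\cl H$, and $\Pi_F=\sum_{G\subseteq F}D_G$. Define unital completely positive
maps $\Psi_F\colon\ell^\infty(\Gamma)\to B(\cl H)$ by
\begin{equation}\label{eq4.8}
\Psi_F(f)=\sum_G\chi_{G\setminus F}(f)D_G.
\end{equation}
The range of $\Psi_F$ lies in the von Neumann algebra generated by the $R_\ed$
with $\ed\notin F$, and so commutes with each $\kappa_i(\cl Q_F)$. If
$gF\supseteq[1,g]$, then (\ref{eq4.4}) gives
\begin{equation}\label{eq4.9}
U_{g,n}\Psi_F(f)U_{g,n}^*=\sum_G\chi_{(g^{-1}G)\setminus F}(f)D_G.
\end{equation}
An operator $\sum_Gt_GD_G$ with $t_G\to0$ is a norm limit of finite sums, and so
vanishes on $(1-\Pi)\cl H^\omega$. By (\ref{eq4.7}), the compression $\Psi(f)$ of
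$\Psi_F(f)$ to $\cl K$ is therefore independent of $F$, and
$U_g\Psi(f)U_g^*=\Psi(g\cdot f)$. It commutes with every $\kappa_i(\cl Q_F)$, and
hence with $\kappa_i(\cl Q)$ by normality.

Let $\cl D_0=\cl Q\otimes_{\min}\ell^\infty(\Gamma)$, with the diagonal action of
$\Gamma$. The map $\Theta(a\otimes f)=\kappa_1(a)\Psi(f)$ extends to an
equivariant, $\cl Q$--bimodular, completely positive map on $\cl D_0$, whose
range commutes with $\kappa_i(\cl Q)$ for $i\ge2$. Put
$\varphi(b)=\langle\Theta(b)\eta,\eta\rangle$.

For a projection $e\in\cl C$, (\ref{eq4.3}) shows that $\kappa_1(e)\eta$ and
$\kappa_1(q-e)\eta$ lie in the ranges of the orthogonal projections $\kappa_2(e)$
and $\kappa_2(q-e)$. Hence
\begin{equation}\label{eq4.10}
\varphi(eb)=\varphi(ebe)=\varphi(be),\qquad b\in\cl D_0.
\end{equation}
Now let $v=wu_g\in\cl V$ and $e=v^*v$. We may write $T_v=\kappa_1(w)U_gV$, where
$V$ is a contraction which commutes with the range of $\Theta$. Then
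(\ref{eq4.3}) gives $U_g^*\kappa_1(w^*)\eta=\kappa_1(e)V\eta$, and so, for
$b\ge0$,
\begin{equation}\label{eq4.11}
\varphi(vbv^*)=\langle\Theta(ebe)V\eta,V\eta\rangle\le\varphi(ebe).
\end{equation}
The same inequality for $v^*$ and $vbv^*$ shows that equality holds. We extend
$\varphi$ to the reduced crossed product $\cl D_0\rtimes_r\Gamma$ by the
canonical expectation. Then (\ref{eq4.10}) and the equality in (\ref{eq4.11})
imply that
\begin{equation}\label{eq4.12}
\varphi(vy)=\varphi(yv),\qquad v\in\cl V,\ y\in\cl D_0\rtimes_r\Gamma.
\end{equation}

Let $\cl D$ be the von Neumann algebra generated by $\cl D_0$ in the direct sum of
the GNS representations of all translates of $\varphi$. Since $\eta$ is tame,
this representation is normal on $\cl Q$. Thus $\cl D$ is generated by a normal
image of $\cl Q$ and a central image of $\ell^\infty(\Gamma)$, and it is
amenable. By (E), so is $\cl D\rtimes\Gamma$. There is a normal
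$*$--homomorphism from $\cl M_\infty$ to $\cl D\rtimes\Gamma$, and $\varphi$
extends to a normal positive functional on $\cl D\rtimes\Gamma$, which is
$\cl P$--central by (\ref{eq4.12}). Its restriction to $\cl P$ is a non--zero
normal trace, with central support $z$, say. We obtain a conditional expectation
of $z(\cl D\rtimes\Gamma)z$ onto $\cl Pz$, contradicting Definition
\ref{defn4.1}(c).
\end{proof}

We say that a tame vector $\xi=(\xi_n)$ is \emph{dispersed} in each of the
following three situations.
\begin{itemize}
\item[(A)] $\nu=1$, $s_n=0$, and $\xi_n\to0$ weakly in $\cl H$.
\item[(B)] $\nu=1$ and $s_n=n$.
\item[(C)] $\nu=2$, $s_n=0$, and for almost all $x$ there is an abelian
subalgebra $\cl B_x$ of a finite corner of $\cl N$ such that $(\xi_n(x))$ is a
weakly null sequence in the unit ball of $L^2(\cl B_x)\otimes L^2(\cl B_x)$.
\end{itemize}

We now show that, after truncation to a finite set, a correlation vanishes
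exactly for all but finitely many group elements. This device is familiar from
the study of normalizers of algebras of malnormal subgroups, \cite{Po1},
\cite[Lemma 3.1]{SS}.

\begin{lem}\label{lem4.4}
Let $\xi$ be dispersed, and let $F$ be the set of edges in the ball of radius
$R$ about 1. If $v$ is a homogeneous partial isometry of degree $g$ and $|g|>2R$,
then
\begin{equation}\label{eq4.13}
\langle T_v\Pi_F\xi,\Pi_F\xi\rangle=0.
\end{equation}
\end{lem}

\begin{proof}
Put $\zeta_n=\Pi_F\xi_n$. The vector $\zeta=(\zeta_n)$ is tame, so the form
\begin{equation}\label{eq4.14}
(a_1,\dots,a_{2\nu})\mapsto
\langle\kappa_1(a_1)\cdots\kappa_{2\nu}(a_{2\nu})U_g\zeta,\zeta\rangle
\end{equation}
is normal in each variable. It thus suffices to show that
\begin{equation}\label{eq4.15}
\lim_{n\to\omega}\int_Xf_0(x)m_g(x)^{1/2}
\langle\pi_n(c_g(x))\zeta_n(g^{-1}x),A_0\zeta_n(x)\rangle\,d\mu(x)=0,
\end{equation}
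where $A_0$ is elementary and $f_0$ is a finite product of continuous functions,
each of a single coordinate in $I$ or in $K$.

Let $\ed$ be the $(R+1)$--st edge of $[1,g]$. Its removal divides the tree into
two parts, one containing $F$ and the other containing $gF$. Write
$c_g=c'\gamma(x_\ed)^{\pm1}c''$. Then $c'(x)$ and $\zeta_n(x)$ depend only on
coordinates in the first part, while $c''(x)$ and $\zeta_n(g^{-1}x)$ depend only
on those in the second. The function $f_0m_g^{1/2}$ also splits as a product. By
Fubini's theorem, the integral in (\ref{eq4.15}) equals
\begin{equation}\label{eq4.16}
\int_I\int_Kf_1(r)f_2(k)\langle\pi_n(k\theta_r)^{\pm1}\eta_n'',\eta_n'\rangle
\,dk\,dr
\end{equation}
for continuous functions $f_1$ and $f_2$. After a change of variable in
$\eta_n''$, both $\eta_n'$ and $\eta_n''$ have the form
\begin{equation}\label{eq4.17}
\eta_n=\int_Xf(x)\pi_n(c(x))A\zeta_n(x)\,d\mu(x),
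\end{equation}
where $f$ is bounded, $c\colon X\to\Aut(\cl N)$ is Borel, and $A$ is elementary.
If the sign in (\ref{eq4.16}) is positive, we move the operator to the other side
of the inner product. For either sign, it is then enough to prove that
\begin{equation}\label{eq4.18}
\lim_{n\to\omega}\|Y_n\pi(f_2)\eta_n\|=0,\qquad
Y_n=\int_If_1(r)r^{-is_n}\pi(\theta_r)^{-1}\,dr,
\end{equation}
for all continuous $f_1,f_2$ and all sequences (\ref{eq4.17}).

The projections $a_l(x)=c(x)^{-1}(1-p_l)$ decrease to 0 in $\cl Q$, and
\begin{equation}\label{eq4.19}
\|(1-O_l)\eta_n\|\le\|f\|_\infty\sum_i\|\kappa_i(a_l)A\zeta_n\|.
\end{equation}
Since $A\zeta$ is tame, the limit of the right hand side along $\omega$ tends to
0 as $l\to\infty$. We may therefore replace $\eta_n$ by $O_l\eta_n$ in
(\ref{eq4.18}).

In case (A), $\eta_n$ is the image of $\xi_n$ under a fixed bounded operator, so
it is weakly null and Lemma \ref{lem3.4}(i) applies. In case (B), $Y_n\to0$
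strongly by the Riemann--Lebesgue lemma, so $\|Y_n\pi(f_2)O_l\|\to0$ by the same
compactness. In case (C), let $x\vee y\in X$ agree with $x$ on $F$ and with $y$
elsewhere. Then $\|\pi(f_2)O_l\eta_n\|$ is at most
\begin{equation}\label{eq4.20}
\|f\|_\infty\iint\|\pi(f_2)O_l\pi(c(x))A\xi_n(x\vee y)\|\,d\mu(x)\,d\mu(y).
\end{equation}
For fixed $x$ and $y$ we have $\pi(c(x))A=A'\pi(c(x))$ with $A'$ elementary.
Lemma \ref{lem3.4}(ii), for the abelian algebra $c(x)(\cl B_{x\vee y})$, shows
that the integrand tends to 0 almost everywhere. It is uniformly bounded, and so
(\ref{eq4.18}) follows.
\end{proof}

\begin{thm}\label{thm4.5}
A dispersed vector which is invariant for a nonamenable system is zero.
\end{thm}

\begin{proof}
Suppose that $\xi\neq0$ is dispersed and invariant for $(\cl C,\cl V)$. By Lemma
\ref{lem4.3} we may choose $R$ and $F$ as in Lemma \ref{lem4.4} so that
$\eta=\xi-\Pi_F\xi$ satisfies $3\|\eta\|<\|\xi\|$. The self--adjoint normal
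functional
\begin{equation}\label{eq4.21}
a\mapsto\langle\kappa_1(a)\xi,\xi\rangle-9\langle\kappa_1(a)\eta,\eta\rangle
\end{equation}
on $\cl C$ is strictly positive at $q$. Let $e\neq0$ be the support of its
positive part. Then
\begin{equation}\label{eq4.22}
3\|\kappa_1(e')\eta\|<\|\kappa_1(e')\xi\|
\end{equation}
for every non--zero projection $e'\le e$ in $\cl C$.

Let $v\in\cl V\cap e\cl Me$ be non--zero, of degree $g$. Since
$T_v=\kappa_1(vv^*)T_v\kappa_1(v^*v)$, applying (\ref{eq4.3}) to $v$ and $v^*$
shows that $\kappa_1(vv^*)\xi$ and $\kappa_1(v^*v)\xi$ have the same norm $t$,
and $t>0$ by (\ref{eq4.22}). If $|g|>2R$, then (\ref{eq4.13}) and (\ref{eq4.22})
give
\begin{equation}\label{eq4.23}
t^2=\langle T_v\xi,\xi\rangle=\langle T_v\eta,\xi\rangle+
\langle T_v\xi,\eta\rangle-\langle T_v\eta,\eta\rangle\le\tfrac79t^2,
\end{equation}
which is impossible. By Definition \ref{defn4.1}(b), $y_g=0$ whenever
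$y\in e\cl Pe$ and $|g|>2R$. Hence no net of unitaries in $e\cl Pe$ satisfies
(\ref{eq2.3}), and so $e\cl Pe\prec p\cl Qp$. Then $\cl P$ has an amenable direct
summand, a contradiction.
\end{proof}

\section{Strong solidity and stable strong solidity}\label{sec5}

It remains to produce a non--zero dispersed invariant vector from each of the
alternatives in Proposition \ref{pro2.3}.

\begin{thm}\label{thm5.1}
The nonamenable type $II_1$ factor $\cl M$ is strongly solid but not stably
strongly solid. Its amplification $\cl M\ovt B(\ell^2)$ has a regular diffuse
abelian subalgebra with expectation, and so is not strongly solid.
\end{thm}

\begin{proof}
The subalgebra $\cl Z\subseteq\cl M_\infty$ is diffuse, abelian and with
expectation, and it is normalized by the $u_g$ and by the unitaries of $\cl Q$.
Every homogeneous $y\in\cl M$ satisfies $y(p\cl Qp)y^*\subseteq p\cl Qp$ and
$y^*(p\cl Qp)y\subseteq p\cl Qp$, and these elements generate $\cl M$. In view of
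Proposition \ref{pro3.5}, only the strong solidity of $\cl M$ is left to prove.
Suppose that it fails, and take $q$ and $\cl B$ from Proposition \ref{pro2.3}. We
contradict Theorem \ref{thm4.5} in each of three cases.

\medskip
\noindent\emph{Case 1: alternative} (i) \emph{holds.} Let
$\cl P=\cl B'\cap q\cl Mq$, let $\cl C=\cl P\cap\cl Q$, and let $\cl V$ consist
of all homogeneous partial isometries in $\cl P$. Since $\cl B\subseteq\cl Q$,
the components of an element of $\cl P$ lie in $\cl P$, and polar decomposition
shows that $(\cl C,\cl V)$ is a nonamenable system. Take $\nu=1$ and $s_n=0$, so
that $\cl H=L^2(\cl Q)$ and $U_{g,n}=\sigma_g$. Let $(\xi_n)$ be a weakly null
sequence of unitaries in $\cl B$. It defines a non--zero tame vector of type (A),
which is invariant because $v\xi_nv^*=vv^*\xi_n$.

\medskip
In the remaining cases alternative (ii) holds, so $(\cl B,\cl V(\cl B))$ is a
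nonamenable system. Note that (ii) also holds for $\cl Bz$, for any non--zero
projection $z\in\cl B$.

\medskip
\noindent\emph{Case 2: $\cl Bz=\cl Zz$ for some non--zero projection
$z\in\cl B$.} We may assume that $\cl B=\cl Zq$. Put $t(x)=\Tr(q(x))$, take
$\nu=1$ and $s_n=n$, and define
\begin{equation}\label{eq5.1}
\xi_n(x)=t(x)^{in}q(x),
\end{equation}
with $\xi_n(x)=0$ where $q(x)=0$. This is a non--zero tame vector of type (B).
Let $v=wu_g\in\cl V(\cl B)$. Where $w(x)\neq0$, its final and initial projections
are $q(x)$ and $c_g(x)(q(g^{-1}x))$, and so $t(x)=m_g(x)t(g^{-1}x)$. Thus
\begin{equation}\label{eq5.2}
w(x)(U_{g,n}\xi_n)(x)w(x)^*=(m_g(x)t(g^{-1}x))^{in}w(x)w(x)^*
=w(x)w(x)^*\xi_n(x),
\end{equation}
and $(\xi_n)$ is invariant.

\medskip
\noindent\emph{Case 3: there is no such projection.} Since
$\cl Zq\subseteq\cl B$, we may decompose $\cl B$ as a direct integral of abelian
algebras $\cl B_x\subseteq q(x)\cl Nq(x)$. Take $\nu=2$ and $s_n=0$. Let
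$\xi_n(x)$ be the square root of the density, with respect to $\Tr\otimes\Tr$, of
the restriction of $\rho_n$ to $\cl B_x\ovt\cl B_x^\op$. For $a\in\cl N_+$,
\begin{equation}\label{eq5.3}
\langle(a\otimes1)\xi_n(x),\xi_n(x)\rangle
=\Tr\big(\Phi_n(\bb E_{\cl B_x}(q(x)aq(x)))q(x)\big)\le\Tr(q(x)aq(x)).
\end{equation}
The same bound holds for the other three multiplications, since $\xi_n(x)$ is
self--adjoint and (\ref{eq3.2}) is symmetric in $a$ and $b$. Thus $\xi=(\xi_n)$
is tame and $\|\xi_n(x)\|\le1$. It is non--zero, since
$\|\xi_n(x)\|^2\to\Tr(q(x))$. For projections $z,z'\in\cl B_x$, we have
\begin{equation}\label{eq5.4}
\|(z\otimes z'^{\,\op})\xi_n(x)\|^2=\Tr(\Phi_n(z)z')\to\Tr(zz').
\end{equation}

By assumption $\cl B$ has no atoms relative to $\cl Zq$. For each $l$, Maharam's
lemma therefore gives a partition $z_1,\dots,z_l$ of $q$ in $\cl B$ with
$\Tr(z_i(x))=\Tr(q(x))/l$ almost everywhere. The projection
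$d=\sum_iz_i(x)\otimes z_i(x)^\op$ has trace at most $1/l$, and
$\|(1-d)\xi_n(x)\|\to0$ by (\ref{eq5.4}). Hence
$\limsup_n|\langle\xi_n(x),y\rangle|\le\|y\|/\sqrt l$ for
$y\in\cl B_x\ovt\cl B_x^\op$. So $\xi_n(x)\to0$ weakly, and $\xi$ is of type (C).

To check invariance, let $v=wu_g\in\cl V(\cl B)$. Fix $x$, and put $y=g^{-1}x$,
$z=(v^*v)(y)$, $z'=(vv^*)(x)$ and $m=m_g(x)$. We may suppose that $z\neq0$. For
almost all such $x$, the map $\beta=\Ad w(x)\circ c_g(x)$ is an admissible
isomorphism of $z\cl Nz$ onto $z'\cl Nz'$, with $\md(\beta)=m$, which carries
$\cl B_yz$ onto $\cl B_xz'$. By (\ref{eq4.1}) and (\ref{eq4.2}), the value at $x$
of the $n$--th term of $T_v\xi$ is
\begin{equation}\label{eq5.5}
m^{-1/2}\beta^{(2)}\big((z\otimes z^\op)\xi_n(y)\big).
\end{equation}
Since $\beta^{(2)}$ scales the trace by $m^2$, this is the square root of the
density of $m\,\rho_n\circ(\beta^{(2)})^{-1}$ on
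$\cl B_xz'\ovt(\cl B_xz')^\op$. The square root of the density of $\rho_n$ on
this algebra is $(z'\otimes z'^{\,\op})\xi_n(x)$. By (\ref{eq3.3}) and the
inequality $(\sqrt s-\sqrt t)^2\le|s-t|$, the difference of these two vectors
tends to 0. By (\ref{eq5.4}), so does the difference of
$(z'\otimes z'^{\,\op})\xi_n(x)$ and $(z'\otimes1)\xi_n(x)$. Dominated
convergence now gives $T_v\xi=\kappa_1(vv^*)\xi$, and this last contradiction
proves the theorem.
\end{proof}

Recall that $\cl A\subseteq\cl M$ is quasi--regular if $\cl M$ is generated by
the elements $y$ for which $y\cl A$ lies in a finitely generated left
$\cl A$--module and $\cl Ay$ lies in a finitely generated right $\cl A$--module.
By \cite[Proposition 3.3]{BHV}, a nonamenable stably strongly solid $II_1$ factor
has no diffuse quasi--regular abelian subalgebra. The word ``stably'' cannot be
removed.

\begin{cor}\label{cor5.2}
There is a nonamenable strongly solid type $II_1$ factor with a diffuse
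quasi--regular abelian subalgebra.
\end{cor}

\begin{proof}
Every homogeneous $y\in\cl M$ satisfies $y(\cl Zp)=(\cl Zp)y$.
\end{proof}

The next result shows that the tracial hypothesis in \cite[Theorem 1.8]{Io} is
necessary.

\begin{cor}\label{cor5.3}
No properly infinite von Neumann algebra which contains $\cl M$ unitally and with
expectation is strongly solid. In particular, if $\cl L$ is a diffuse properly
infinite amenable factor with a faithful normal state $\psi$, then $\cl M$ and
$\cl L$ are strongly solid, but $(\cl M,\Tr)*(\cl L,\psi)$ is not.
\end{cor}

\begin{proof}
If $\cl D$ is such an algebra, then $\cl D\cong\cl D\ovt B(\ell^2)$ contains
$\cl M_\infty$, and hence $\cl Z$, with expectation. The normalizer of $\cl Z$
generates an algebra which has a conditional expectation onto $\cl M_\infty$, and
so is nonamenable. The free product contains $\cl M$ with expectation, and it is
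properly infinite because it contains $\cl L$ unitally.
\end{proof}

\begin{rem}\label{rem5.4}
We do not know whether the two notions agree on smaller classes of factors. Is a
strongly solid group factor $L(G)$ always stably strongly solid? Is this true of
a strongly solid factor with the complete metric approximation property?
$\hfill\square$
\end{rem}

\end{document}
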